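# Tautological classes and Rasmussen differentials for all torus knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky and Mellit computed the action of tautological classes and Rasmussen differentials on the HOMFLY-PT homology of $T(n+1,n)$. We do this for every positive torus knot. The homology is identified with an explicit space of products of Wronskians, on which all these operators act as partial derivatives. We deduce the Gorsky–Mellit conjecture on Hamiltonian vector fields for these knots. We also extend their cogeneration theorem to a larger family, which includes non-torus knots.

## 1. Introduction

We work over $\mathbb C$. Let $H(\beta)$ be the reduced triply graded homology of the knot obtained by closing a braid $\beta$, and let $H^0(\beta)$ be its part of Hochschild degree zero. It carries the tautological classes $F_1,F_2,\dots$ of [GHM], normalized as in [GM]. It also carries the first differentials $d_1,d_2,\dots$ of Rasmussen's spectral sequences [Ra]. Put $\beta_{m,n}=(\sigma_1\cdots\sigma_{n-1})^m$, whose closure is $T(m,n)$.

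### 1.1. Previous results

The graded dimension of $H(\beta_{m,n})$ was computed by Hogancamp [Ho1] for $m\equiv\pm1 \pmod n$ and by Mellit [Me] in general.

Gorsky, Oblomkov, Rasmussen and Shende [GORS] conjectured a description of the homology and its differentials by the finite-dimensional module $L_{m/n}$ of the rational Cherednik algebra. Ma proved that two of their filtrations on $L_{m/n}$ agree [Ma1], and proved the predicted equality of graded dimensions [Ma2]. These results do not identify any operators on knot homology.

The differentials are known for the links $T(kn,n)$ and in the stable limit [BGHW]. For torus knots, the best result I know is that of Gorsky and Mellit [GM], for $m=n+1$. They identify $H(\beta_{n+1,n})$, with its operators, with the hook part $\mathrm{DR}_n^{\rm hook}$ of the diagonal coinvariants. They deduce that one class cogenerates the homology and that Hamiltonian vector fields act on it.

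### 1.2. New results

Let
$$\mathbb S=\mathbb C[u_1,u_2,\dots]\otimes\Lambda[\eta_1,\eta_2,\dots],\qquad \deg u_k=tq^{-k},\quad \deg\eta_k=aq^{-k}.$$
Put $u(z)=\sum_{k\ge1}u_kz^k$ and $\eta(z)=\sum_{k\ge1}\eta_kz^k$. For $\phi_1,\dots,\phi_n\in\mathbb S[[z]]$ define
$$\mathrm{Wr}(\phi_1,\dots,\phi_n)=\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)\,[z^{\sigma(1)-1}]\phi_1\cdots[z^{\sigma(n)-1}]\phi_n .$$
Let $W_n\subset \mathbb S$ be the span of these Wronskians, where each $\phi_j$ is a monomial in $z,u(z),\eta(z)$. It is finite-dimensional and involves only $u_k,\eta_k$ with $k<n$. A superscript $0$ always denotes the part of $a$-degree zero.

For coprime $m>n$, run the subtractive Euclidean algorithm: record the smaller entry, subtract it from the larger, and stop at $(1,1)$. This gives $n=n_1\ge n_2\ge\dots\ge n_r$. Define the span of products
$$W_{m,n}=W_{n_1}W^0_{n_2}\cdots W^0_{n_r}\subset\mathbb S .$$
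With the conventions $W^0_{n,m}=W^0_{m,n}$ and $W^0_{1,1}=\mathbb C$, we have $W_{m,n}=W_nW^0_{m-n,n}$.

If a positive braid $\beta$ closes to a knot of genus $g$, the part of $H(\beta)$ of degree $q^g$ has a distinguished basis vector $\omega$ (see §2). Let $\epsilon$ be the coefficient of $\omega$, and define
$$\rho:H(\beta)\to\mathbb S,\qquad \rho(f)=\epsilon\Big(\exp\Big(\sum_{k\ge1}u_kF_k+\eta_kd_k\Big)f\Big).\tag{1}$$
This map is homogeneous of degree $q^{-g}$. Since the operators supercommute,
$$\rho F_k=\partial_{u_k}\rho,\qquad \rho\, d_k=\partial_{\eta_k}\rho .\tag{2}$$

Let $\mathcal J_n\subset\mathbb C[\mathbf x,\mathbf y]\otimes\Lambda[\boldsymbol\theta]$ be the ideal generated by the antisymmetric elements, in $n$ variables of each kind.

**Theorem A.** *Let $m>n\ge1$ be coprime.*

1. *The map $\rho$ is an isomorphism $H(\beta_{m,n})\to W_{m,n}$. It identifies $F_k$ with $\partial/\partial u_k$ and $d_k$ with $\partial/\partial\eta_k$.*
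2. *Multiplication by the homology of the full twist gives a surjection $\mathcal J_n\otimes H^0(\beta_{m-n,n})\to H(\beta_{m,n})$.*
3. *Let $\mathfrak h$ be the reflection representation of $S_n$, and let $\mathfrak a\subset\mathbb C[\mathfrak h]$ be generated by the invariants of positive degree. Then*
$$H(\beta_{m,n})^*\cong\Omega_{m,n}:=\big(\Lambda^\bullet\mathfrak h^*\otimes\mathrm{gr}_{\mathfrak a}L_{m/n}\big)^{S_n}.$$
*The transposes of $F_k$ and $d_k$ are multiplication by $\pi_k=\frac1{k+1}\sum x_i^{k+1}\in\mathfrak a/\mathfrak a^2$ and by $d\pi_k=\sum x_i^k\,dx_i$.*

For $m=n+1$, the map in part 2 is the cobordism map of [GM], and $W_n\cong\mathrm{DR}_n^{\rm hook}$. Part 3 gives, in dual form, the description of the first differentials $d_k$, $k\ge1$, predicted in [GORS].

**Corollary B.** *Let $m>n$ be coprime.*

1. *Each of $F_k$ and $d_k$ is nonzero on $H(\beta_{m,n})$ exactly when $k<n$.*
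2. *Conjecture 1.6 of [GM] holds for $T(m,n)$. That is, the $F_k$ and their duals $E_k$ extend to an action of the Lie algebra $\mathcal H_2$ of polynomial Hamiltonian vector fields on the $y$-ified homology. The subalgebra $\mathcal H_2^{\ge2}$ of fields vanishing at the origin acts on $H(\beta_{m,n})$.*
3. *Put $J=\mathcal J_n^0$. For $s\ge1$ we have $H^0(\beta_{sn+1,n})\cong J^s/(\mathbf x,\mathbf y)J^s$, with $F_k=\sum x_i^k\partial_{y_i}$.*

Hogancamp and Mellit [HM] attach a positive braid $\beta(v,w)$ to two binary words, each containing a single $1$ (see §6). By [CGHM], the resulting knots include the Coxeter knots of triangular partitions. Among these are all positive torus knots and the $(d,mnd+1)$-cables of $T(m,n)$.

**Theorem C.** *If $\beta(v,w)$ closes to a knot, then $\rho$ is injective on $H(\beta(v,w))$. Equivalently, every nonzero homogeneous class is sent to $\omega$ by some polynomial in the $F_k$ and $d_k$.*

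Theorem A uses Ma's theorem [Ma1] as an input. Theorem C uses no Cherednik algebras. I make no claim about the higher differentials of Rasmussen's spectral sequences.

**Example.** We have $W_2=\langle1,u_1,\eta_1\rangle$, and $W_3$ has basis
$$1,\ u_1,\ u_1^2,\ u_1^3,\ u_2;\qquad \eta_1,\ u_1\eta_1,\ u_1^2\eta_1,\ \eta_2,\ u_1\eta_2-u_2\eta_1;\qquad \eta_1\eta_2 .$$
The space $W_{5,3}=W_3+u_1W_3$ has dimension $17$. The homology of $\partial/\partial\eta_2$ has dimension $5$ on $W_3$ and $7$ on $W_{5,3}$. These are the ranks of the reduced Khovanov homology of $T(4,3)$ and $T(5,3)$.

The substitution $y_i=u(x_i)$ used below comes from Haiman's proof of the operator theorem [Ha]; similar coordinates appear in [BGHW]. The Euclidean induction follows [GORS], and the parity argument in §6 follows [EH].

## 2. Background on link homology

Let $R=\mathbb C[x_1,\dots,x_n]$. For a Soergel bimodule $M$, write $x_i,x_i'$ for the left and right actions. Its Hochschild cohomology $\mathrm{HH}(M)$ is the cohomology of $M\otimes\Lambda[\boldsymbol\theta]$ with differential $\sum(x_i-x_i')\theta_i$. The operator
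$$d_k=\tfrac1{k+1}\sum_i h_k(x_i,x_i')\,\partial_{\theta_i}$$
acts on $\mathrm{HH}(M)$, naturally in $M$ [BGHW, §3]. Here $h_k$ is the complete symmetric polynomial.

Let $T_\beta$ be the Rouquier complex of $\beta$, built from $T_i=[B_i\to R]$. The unreduced homology $\mathrm{HHH}(\beta)$ is the homology of $\mathrm{HH}(T_\beta)$.

A module over the dg algebra $\mathcal A$ of [GHM] is a complex $(C,d)$ of bimodules with supercommuting bimodule endomorphisms $\xi_i$ (odd) and $U_k$ (even) satisfying
$$[d,\xi_i]=x_i-x_i',\qquad [d,U_k]=\sum_ih_{k-1}(x_i,x_i')\xi_i .$$
On a tensor product, $\xi_i$ acts as $\xi_i\otimes1+1\otimes\xi_i$, and $U_k$ acts as
$$U_k\otimes1+1\otimes U_k+\sum_ih_{k-2}(x_i,x_i',x_i'')\,\xi_i\otimes\xi_i .\tag{3}$$
Here $x_i,x_i',x_i''$ are the left, middle and right actions. For $k>n$, the element $U_k\in\mathcal A$ is determined up to a boundary, and (3) holds up to a boundary, because $\mathcal A$ and $\mathcal A\otimes_R\mathcal A$ resolve $R$. Boundaries act by zero on the homology defined next.

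Let $\mathrm{HY}(C)$ be the homology of $\mathrm{HH}(C)[\mathbf y]$ with differential $d_y=d+\sum y_i\xi_i$. The tautological classes are
$$F_k=\sum_ix_i^k\partial_{y_i}+\tfrac1{k+1}U_{k+1}\qquad(k\ge0).$$
For a braid $\beta$ one sets $\mathrm{HY}(\beta)=\mathrm{HY}(C_\beta)$. Here $C_\beta$ is $T_\beta$ tensored with Koszul complexes $[R\xrightarrow{x_i-x_j}R]$ that undo the permutation of $\beta$ [GM, (2.2)]. If $\gamma$ is pure, then $C_\gamma=T_\gamma$ and $C_{\gamma\beta}\simeq T_\gamma\otimes C_\beta$.

The variables $x_i,y_i,\theta_i$ have degrees $q,t,a$. For a positive braid with $e$ crossings and $c$ components, let $\delta\in\mathrm{HHH}^0$ be the class of $1$ in the rightmost term $R$ of $T_\beta$. We shift gradings so that $\deg\delta=t^{(e-n+c)/2}$. For a knot this is $t^g$. The class $\delta$ is nonzero and spans its degree, since the maps $\mathrm{HH}^0(B_i)\to R$ land in positive degrees.

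We use the following known facts.

**(H1)** [GH; GM, (1.3)] For a knot, all $x_i$ act on $\mathrm{HY}$ by one operator $x$, and all $y_i$ by one operator $y$. With $\Theta=\sum\theta_i$, the module $\mathrm{HY}$ is free of finite rank over $\mathbb C[x,y]\otimes\Lambda[\Theta]$, and $H=\mathrm{HY}/(x,y,\Theta)$. The operators $F_k,d_k$ with $k\ge1$ descend to $H$. Setting $\mathbf y=0$ and projecting each Koszul factor to its source term identifies $\mathrm{HY}/(y)$ with $\mathrm{HHH}$. We call this map *reduction*.

**(H2)** [GHM, Theorem 1.10] The space $\mathrm{HY}$, with the operators $x,y,F_k$, is a knot invariant. Between positive braids no grading shift is needed.

**(H3)** [GHM, Theorem 1.11] For $j\ge i$, the operator $F_1^{j-i}$ is an isomorphism from degree $q^it^ja^l$ to degree $q^jt^ia^l$. This holds on $\mathrm{HY}$ and on $H$. In particular, $\omega=F_1^g\delta/g!$ is a basis of the part of $H$ of degree $q^g$.

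**(H4)** [GH; GM, Theorem 3.1, Lemmas 3.3 and 3.19] For the full twist $\mathrm{FT}_n=\beta_{n,n}$ we have $\mathrm{HY}(\mathrm{FT}_n)\cong\mathcal J_n$, with $F_k=\sum x_i^k\partial_{y_i}$ and $d_k=\sum x_i^k\partial_{\theta_i}$. Write $\Delta(\mathbf x)=\det(x_i^{j-1})$. After rescaling the isomorphism, $\Delta(\mathbf y)$ reduces to $\delta$.

**(H5)** [Me, Theorem 3.1] For coprime $m,n$, the graded dimension of $H(\beta_{m,n})$ is a polynomial in $q,t,a$. Its value at $t=1$ is
$$\sum_{\lambda}q^{\,g-|\lambda|}(1+a)^{r(\lambda)} .$$
Here $\lambda$ runs over the partitions under the diagonal of an $m\times n$ rectangle, or equivalently over $(m,n)$-Dyck paths. The integer $r(\lambda)$ is the number of distinct nonzero parts.

## 3. The map $\rho$ is multiplicative

The formula $(b\,\theta_I)(b'\theta_{I'})=(b\otimes b')\theta_I\theta_{I'}$ defines a natural product
$$\mathrm{HH}(M)\otimes\mathrm{HH}(M')\to\mathrm{HH}(M\otimes_RM').$$
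Since $\xi_i$ acts on a tensor product as a derivation, we obtain a product $\mathrm{HY}(C)\otimes\mathrm{HY}(C')\to\mathrm{HY}(C\otimes C')$. It is linear over $\mathbf x,\mathbf y,\Theta$ in each factor, with the usual signs. For $\gamma$ pure and $\beta$ closing to a knot, it descends to
$$\mathrm{HY}(\gamma)\otimes H(\beta)\to H(\gamma\beta).$$
Reduction carries it to the corresponding product on $\mathrm{HHH}$.

**Lemma 3.1.** *The $F_k$ are even derivations, and the $d_k$ are odd derivations, of this product.*

*Proof.* For $d_k$ this already holds on $\mathrm{HH}$, by [BGHW, Lemma 3.19].

Let $f,f'$ be $d_y$-cycles. On a product of Hochschild classes, $x_i$, $x_i'$ and $x_i''$ act in the same way. So (3) gives
$$F_k(ff')=(F_kf)f'+f(F_kf')\pm\frac k2\sum_ix_i^{k-1}(\xi_if)(\xi_if').$$
Differentiating $d_yf=0$ with respect to $y_i$ gives $\xi_if=-d_y(\partial_{y_i}f)$, so $\xi_if$ is a boundary. Also $\xi_if'$ is a cycle, since $[d_y,\xi_i]=x_i-x_i'$ vanishes on $\mathrm{HH}$. Hence the last sum is a boundary. ∎

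The part of $\mathcal J_n$ of degree $q^{\binom n2}$ is spanned by $\Delta(\mathbf x)$. Let $\epsilon$ be the coefficient of $\Delta(\mathbf x)$, and define $\rho:\mathcal J_n\to\mathbb S$ by (1).

By (H4), the exponential in (1) is the substitution $y_i\mapsto y_i+u(x_i)$, $\theta_i\mapsto\theta_i+\eta(x_i)$. Therefore
$$f\big(\mathbf x,u(\mathbf x),\eta(\mathbf x)\big)=\rho(f)\,\Delta(\mathbf x)+\text{terms of higher degree in }\mathbf x.\tag{4}$$
Suppose $f$ is the alternating sum of a monomial $\prod_j\phi_j(x_j,y_j,\theta_j)$. Expanding (4) shows that $\rho(f)$ is the Wronskian of the series $\phi_j(z,u(z),\eta(z))$. Also, $\rho$ kills $(\mathbf x,\mathbf y,\boldsymbol\theta)\mathcal J_n$. Thus
$$\rho(\mathcal J_n)=\rho(\mathcal J_n^{\rm sgn})=W_n.\tag{5}$$

**Proposition 3.2.** *Let $m>n$ be coprime. For $f\in\mathcal J_n$ and $f'\in H(\beta_{m-n,n})$, the product $ff'\in H(\beta_{m,n})$ satisfies $\rho(ff')=\rho(f)\rho(f')$.*

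*Proof.* By Lemma 3.1 the exponential in (1) is multiplicative. So it suffices to prove $\epsilon(ff')=\epsilon(f)\epsilon(f')$ for homogeneous $f,f'$.

By (H5), both factors have nonnegative degrees in $t$ and $a$. Both sides therefore vanish unless these degrees are zero. In that case $f\in\mathbb C[\mathbf x]\Delta(\mathbf x)$. Both sides also vanish if $f\in(\mathbf x)\Delta(\mathbf x)$. By degree, only the case $f=\Delta(\mathbf x)$, $f'=\omega$ remains.

On $\mathrm{HHH}$ we have $\delta\cdot\delta=\delta$, so $\Delta(\mathbf y)\cdot\delta=\delta$ in $H(\beta_{m,n})$. Let $b=\binom n2$, and let $g'$ be the genus of $T(m-n,n)$. Then
$$F_1^b\Delta(\mathbf y)=b!\,\Delta(\mathbf x),\qquad F_1^{b+1}\Delta(\mathbf y)=0,$$
and $F_1^{g'+1}\delta=0$ in $H(\beta_{m-n,n})$, because this class has negative $t$-degree. Apply $F_1^{b+g'}/(b+g')!$ to $\Delta(\mathbf y)\cdot\delta=\delta$. The Leibniz rule gives $\Delta(\mathbf x)\cdot\omega=\omega$, as required. ∎

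## 4. Wronskians and Cherednik modules

Let $P=\mathbb C[\mathfrak h]=\mathbb C[\mathbf x]/(\sum x_i)$, so that $\mathfrak a=(\pi_1,\dots,\pi_{n-1})$. Let $\bar P=P/\mathfrak a$. The rational Cherednik algebra with parameter $c$ acts on $P$. It is generated by $P$, $S_n$ and the differences of the Dunkl operators
$$Y_i=\partial_{x_i}-c\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}.$$
For $c=m/n>0$ in lowest terms, the simple quotient $L_c$ of $P$ is finite-dimensional. We use four known facts.

**(L1)** [BEG] A permutation with $j$ cycles has trace $m^{j-1}$ on $L_{m/n}$.

**(L2)** [BEG] For $c>1$, multiplication by $\Delta=\Delta(\mathbf x)$ induces an isomorphism of $P^{S_n}$-modules $L_{c-1}^{S_n}\cong L_c^{\rm sgn}$.

**(L3)** [G] The ring $L_{m/n}^{S_n}$ is the coordinate ring of the scheme of pairs
$$A=1+a_2z^2+\dots+a_nz^n,\qquad B=1+b_2z^2+\dots+b_mz^m,\qquad A^m=B^n,$$
where $A=\prod_i(1-x_iz)$.

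**(L4)** [Ma1, Theorem 1.4] For $c>1$, the algebraic and inductive filtrations of [GORS] on $L_c$ coincide.

We need the following consequence of (L4). On $\mathrm{gr}_{\mathfrak a}L_c=\bigoplus_j\mathfrak a^jL_c/\mathfrak a^{j+1}L_c$, the $x_i$ act with degree $0$ and the $Y_i-Y_j$ act with degree $-1$.

**(L4′)** *For $c>1$, the dual $(\mathrm{gr}_{\mathfrak a}L_c)^*$ is generated by its sign component under the transposes of these operators.*

To see this, recall the two filtrations. On the Euler weight space of weight $k$, the algebraic filtration is
$$F^{\rm alg}_{2j-k}=F^{\rm alg}_{2j-k+1}=(\mathfrak a^{j+1}L_c)^\perp .$$
The complement is taken for the nondegenerate Dunkl form, under which $x_i-x_j$ and $Y_i-Y_j$ are adjoint. So $\mathrm{gr}^{\rm alg}L_c$ is the module $(\mathrm{gr}_{\mathfrak a}L_c)^*$. The inductive filtration is by definition generated from a filtration of $L_c^{\rm sgn}$, with $x_i-x_j$ and $Y_i-Y_j$ in degree one. Its associated graded module is therefore generated by the sign component.

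Let $\mathbb D$ be the free supercommutative algebra on symbols $\pi_k,d\pi_k$ for $k\ge1$. By Solomon's theorem on invariant differential forms [So], $\Omega_{m,n}$ is a quotient of $\mathbb D$. The generators with $k\ge n$ map to zero, since then $\pi_k\in\mathfrak a^2$.

Pair $\mathbb D$ with $\mathbb S$ by letting $\pi_k,d\pi_k$ act as $\partial_{u_k},\partial_{\eta_k}$ and evaluating at zero. This makes $\Omega_{m,n}^*$ a subspace of $\mathbb S$.

**Proposition 4.1.** *For coprime $m>n$ we have $\Omega_{m,n}^*=W_{m,n}$.*

*Proof.* For any positive $c$ with denominator $n$, let $V_c\subset\mathbb C[u_1,u_2,\dots]$ be the dual of $\mathrm{gr}_{\mathfrak a}L_c^{S_n}$, embedded in the same way.

*Step 1: $V_{m/n}=V_{n/m}$.* In (L3) we have $\log A=-\sum_k\pi_kz^{k+1}$ and $m\log A=n\log B$. So the isomorphism $L_{m/n}^{S_n}\cong L_{n/m}^{S_m}$ rescales all $\pi_k$ by the same nonzero constant. Thus the two spaces differ by a simultaneous rescaling of the $u_k$. Both are graded by polynomial degree, so they are equal.

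*Step 2: the dual of $\mathrm{gr}_{\mathfrak a}L_c$.* Let $c=m/n>1$. Since $P$ is free over $P^{S_n}$, we have $\mathrm{gr}_{\mathfrak a}P=\bar P[\pi_1,\dots,\pi_{n-1}]$. Poincaré duality on $\bar P$ pairs $r$ and $r'$ to the coefficient of $\Delta$ in $rr'$. It realizes $(\mathrm{gr}_{\mathfrak a}L_c)^*$, twisted by the sign character, as a subspace
$$Z_c\subset\bar P[u_1,\dots,u_{n-1}].$$

The transpose of $x_i$ is multiplication by $x_i$. Since $[Y_i-Y_j,\pi_k]=x_i^k-x_j^k$, the operator $Y_i-Y_j$ acts on $\mathrm{gr}_{\mathfrak a}P$ as $\sum_k(x_i^k-x_j^k)\partial_{\pi_k}$. Its transpose is multiplication by $u(x_i)-u(x_j)$. Note that $\sum_iu(x_i)=0$ over $\bar P$.

We have $\bar P^{S_n}=\mathbb C$ and $\bar P^{\rm sgn}=\mathbb C\Delta$. So (L2) gives $Z_c^{S_n}=V_{c-1}$. Now (L4′) reads
$$Z_c=\mathbb C[x_1,\dots,x_n,u(x_1),\dots,u(x_n)]\cdot V_{c-1}.\tag{6}$$

*Step 3: the hook components.* Put $\bar\Lambda=\Lambda[\boldsymbol\theta]/(\Theta)$. Identify it with the dual of $\Lambda^\bullet\mathfrak h^*$ by letting $dx_i$ act as $\partial_{\theta_i}-\frac1n\sum_j\partial_{\theta_j}$. Then
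$$\Omega_{m,n}^*=(\bar\Lambda\otimes Z_c)^{\rm sgn},$$
and $d\pi_k$ acts as $\sum x_i^k\partial_{\theta_i}$.

Consider the map that substitutes $\theta_i=\eta(x_i)$ and takes the coefficient of $\Delta$. By the chain rule, it carries $d\pi_k$ to $\partial_{\eta_k}$. It also commutes with $\partial_{u_k}$ and preserves the pairing with $1\in\mathbb D$. Hence it is our embedding $\Omega_{m,n}^*\subset\mathbb S$.

Antisymmetrizing in (6), we see that $(\bar\Lambda\otimes Z_c)^{\rm sgn}$ is spanned by the elements $f(\mathbf x,u(\mathbf x),\boldsymbol\theta)\,v$, with $f$ antisymmetric and $v\in V_{c-1}$. By (4), such an element maps to $\rho(f)v$. So (5) gives
$$\Omega_{m,n}^*=W_nV_{c-1},\qquad\text{and in particular}\qquad V_c=W_n^0V_{c-1}.$$
Since $V_1=\mathbb C$, Step 1 and the Euclidean algorithm give $V_{c-1}=W^0_{m-n,n}$. ∎

**Lemma 4.2.** $\dim W_{m,n}=\dim H(\beta_{m,n})$.

*Proof.* By (L1), $L_{m/n}^{\oplus m}$ is the permutation representation of $S_n$ on $\{1,\dots,m\}^n$. Its orbits are indexed by sequences $(k_1,\dots,k_m)$ of nonnegative integers with sum $n$. If $j$ of the entries are nonzero, the invariants of $\prod S_{k_i}$ in $\Lambda^\bullet\mathfrak h^*$ have dimension $2^{j-1}$.

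By the cycle lemma, each class of sequences under cyclic rotation has $m$ members, and exactly one of them lists the vertical runs of a Dyck path. For the corresponding partition, $j=r(\lambda)+1$. Hence $\dim\Omega_{m,n}=\sum_\lambda2^{r(\lambda)}$. Now apply Proposition 4.1 and (H5). ∎

## 5. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* We induct on $m+n$. First,
$$\rho\big(H^0(\beta_{m-n,n})\big)=W^0_{m-n,n}.$$
This is trivial for $\beta_{1,1}$. If $m-n>n$, it follows from the inductive hypothesis. If $m-n<n$, apply the hypothesis to $\beta_{n,m-n}$ and use (H2). Indeed, $\rho(H^0)$ depends only on $H^0$ as a graded module over the $F_k$, because the grading determines $\epsilon$ up to a scalar.

By Proposition 3.2 and (5), the composite
$$\mathcal J_n\otimes H^0(\beta_{m-n,n})\longrightarrow H(\beta_{m,n})\xrightarrow{\ \rho\ }\mathbb S$$
has image $W_nW^0_{m-n,n}=W_{m,n}$. By Lemma 4.2, this image has the same dimension as the middle term. So the first map is surjective, and $\rho$ is injective with image $W_{m,n}$. Together with (2), this proves parts 1 and 2. Part 3 follows from Proposition 4.1. ∎

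**Lemma 5.1.** *We have $1\in W_n$, and $u_k,\eta_k\in W_n$ for $k<n$. Also $W_nW_{n'}\subset W_{n+n'}$.*

*Proof.* The Wronskian of $1,z,\dots,z^{n-1}$ is $1$. Replacing $z^k$ by $u(z)$ or $\eta(z)$ gives $u_k$ or $\eta_k$. Finally, block triangularity gives
$$\mathrm{Wr}(\phi_1,\dots,\phi_n,z^n\psi_1,\dots,z^n\psi_{n'})=\mathrm{Wr}(\phi)\,\mathrm{Wr}(\psi).\qquad ∎$$

*Proof of Corollary B.* (1) The space $W_{m,n}$ contains $W_n$ and involves only variables of index less than $n$. Apply Lemma 5.1.

(2) By (H3), the operator $F_1$ and the $(q,t)$-grading define a locally finite action of $GL_2$ on $\mathrm{HY}$. Let $\Phi$ be the action of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This is the symmetry of [GM], with signs normalized so that $\Phi x_i=y_i\Phi$. By definition $E_k=\Phi F_k\Phi$.

Any graded map commuting with $F_1$ is $GL_2$-equivariant. The reason is that, in a finite-dimensional representation, a vector of weight zero killed by $F_1$ is invariant.

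We show by induction that $\mathcal H_2$ acts, with $x^k\partial_y\mapsto F_k$ and $y^k\partial_x\mapsto E_k$ for $k\ge0$. This is clear for the unknot, and it holds on $\mathcal J_n$ by (H4). By the inductive hypothesis and (H2), the source of the product map
$$\mathcal J_n\otimes\mathrm{HY}^0(\beta_{m-n,n})\to\mathrm{HY}(\beta_{m,n})$$
is an $\mathcal H_2$-module.

This map is surjective by Theorem A and the graded Nakayama lemma. By Lemma 3.1 it commutes with every $F_k$. It therefore commutes with $\Phi$, and hence with every $E_k$. The fields $x^k\partial_y$ and $y^k\partial_x$ generate $\mathcal H_2$ [GM, §2.3]. So the kernel is a submodule, and the action descends.

The fields with $k\ge1$ generate $\mathcal H_2^{\ge2}$ and preserve $(x,y,\Theta)\mathrm{HY}$. Hence $\mathcal H_2^{\ge2}$ acts on $H$.

(3) Send $f\in J^s$ to the value at $\mathbf x=0$ of $f(\mathbf x,u(\mathbf x))/\Delta(\mathbf x)^s$. This map kills $(\mathbf x,\mathbf y)J^s$ and carries $\sum x_i^k\partial_{y_i}$ to $\partial_{u_k}$. By (4) and (5), its image is $(W_n^0)^s=W^0_{sn+1,n}$. By [Ha], $\dim J^s/(\mathbf x,\mathbf y)J^s=\frac1{sn+1}\binom{sn+n}{n}$. This is the number of $(sn+1,n)$-Dyck paths, so the induced map is an isomorphism. ∎

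## 6. Proof of Theorem C

This section uses §§2–3 and Lemma 5.1, but not Theorem A. We embed the homology of the given knot into that of a very large torus knot, in a range of degrees where $\rho$ is easily seen to be injective.

The *weight* of a homogeneous class in $H(\beta)$ is $g-\deg_q$. Give $u_k$ and $\eta_k$ weight $k$, so that $\rho$ preserves weights.

**Lemma 6.1.** *If $M>N\ge2D$ and $M,N$ are coprime, then $\rho$ is injective on the part of $H(\beta_{M,N})$ of weight at most $D$.*

*Proof.* Proposition 3.2 with $f'=\omega$ shows that the image of $\rho$ contains $W_N$. By Lemma 5.1, $W_N$ contains every monomial of weight at most $D$. By (H5), the weight $j$ part of $H(\beta_{M,N})$ has dimension at most $\sum_{|\lambda|=j}2^{r(\lambda)}$. This sum is the coefficient of $z^j$ in $\prod_k\frac{1+z^k}{1-z^k}$, which is the dimension of the weight $j$ part of $\mathbb S$. ∎

Write $\beta\sim\beta'$ if the two braids are related by braid relations, conjugations and positive (de)stabilizations. We need Rasmussen's invariance statement for all $d_k$ at once.

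**Lemma 6.2.** *If $\beta\sim\beta'$ close to a knot, there is a graded isomorphism $H(\beta)\cong H(\beta')$ commuting with all $d_k$.*

*Proof.* We first treat $\mathrm{HHH}$. Braid relations are covered by the naturality of $d_k$. The Markov isomorphism for a positive stabilization [Kh] is $f\mapsto f\otimes1$, followed by the map induced by $R\subset T_n$. Both maps commute with $d_k$.

For conjugation, let $M,M'$ be Soergel bimodules, with left and right variables $x_i,x_i'$ and $z_i,z_i'$ respectively. Equip $M\otimes_{\mathbb C}M'\otimes\Lambda[\boldsymbol\theta,\boldsymbol\vartheta]$ with the differential $\sum(x_i-z_i')\theta_i+\sum(z_i-x_i')\vartheta_i$ and the operators
$$\tfrac1{k+1}\sum_i\big(h_k(x_i,z_i')\partial_{\theta_i}+h_k(z_i,x_i')\partial_{\vartheta_i}\big).$$
Take the coefficient of $\vartheta_1\cdots\vartheta_n$ modulo the $z_i-x_i'$. Since $M$ is free as a right module, this is a quasi-isomorphism to the complex computing $\mathrm{HH}(M\otimes_RM')$. It carries the displayed operators to the $d_k$. By symmetry the same holds for $M'\otimes_RM$. So the trace isomorphism commutes with all $d_k$.

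These isomorphisms respect $x$. Splitting off the variables $\sum x_i$ and $\Theta$ gives $\mathrm{HHH}/(x)\cong H\oplus\Theta H$ as graded modules over the $d_k$. The claim for $H$ follows by the Krull–Schmidt theorem. ∎

### The Hogancamp–Mellit braids

Let $v,w$ be binary words with $l$ ones each, and with $m$ and $n$ zeros respectively. Let $X_{m,n}$ be the positive crossing of $m$ parallel strands with $n$ parallel strands. Let $s_w$ be the positive permutation braid sorting $w$ into $0^n1^l$, and let $s_v'$ be the one shuffling $0^m1^l$ into $v$. For an $l$-strand braid $Z$, put
$$\beta(v,w;Z)=(1_n\sqcup s'_v)(X_{m,n}\sqcup Z)(1_m\sqcup s_w).$$
We omit $Z$ when $l=1$.

The following relations are the case $l=1$ of the isotopies behind the recursion in [HM, §3.3]:
$$\begin{aligned}\beta(v0,w1)&\sim\beta(v,1w),&\qquad \beta(v1,w0)&\sim\beta(1v,w),\\ \beta(v0,w0)&\sim\beta(1v,1w;\sigma^2),& \beta(0v,0w)&\sim\beta(1v,1w;1).\end{aligned}\tag{7}$$
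Each is one destabilization. It takes place at the last strand in the first three cases, and at the first strand in the fourth. In the third case, the two strands being joined each cross the strand marked $1$ once, which produces $\sigma^2$.

For $\tau_{M,N}=(10^{M-1},10^{N-1})$, destabilization also gives $\beta(\tau_{M,N})\sim X_{M,N}\sim\beta_{M,N}\sim\beta_{N,M}$.

Replacing $Z$ by Hogancamp's complex $\mathbf K_l$ [Ho2] gives a complex $\mathbf C(v,w)$. Here $\mathbf K_1$ is the cone of multiplication by $x$, and $\mathbf K_2$ is the tensor product of $1\sqcup\mathbf K_1$ with $[R\to B\to B\to R]$. By [HM, Theorem 1.6], the homology of $\mathrm{HH}(\mathbf C(v,w))$ lies in even homological degrees.

Call $(v,w)$ a *knot pair* if each word contains a single $1$ and $\beta(v,w)$ closes to a knot. Consider the moves
$$\text{(a) }(v0,w0)\to(0v,0w),\qquad \text{(b) }(v0,w1)\to(v,1w),\qquad \text{(c) }(v1,w0)\to(1v,w).$$
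By (7), they preserve the number of components.

**Lemma 6.3.** *Suppose a sequence of moves leads from a knot pair $p'$ to $p$. Then there are injections*

- *$H^0(\beta(p))\to H^0(\beta(p'))$ commuting with all $F_k$, and*
- *$H(\beta(p))\to H(\beta(p'))$ commuting with all $d_k$,*

*both preserving weight and $a$-degree.*

*Proof.* Moves (b) and (c) are covered by (7), (H2) and Lemma 6.2. For move (a), the same results let us replace the two braids by $\gamma$ and $\sigma_i^2\gamma$, where $\gamma$ is a cyclic rotation of $\beta(1v,1w;1)$.

By (H4) for two strands, $\mathrm{HY}(\sigma_i^2)$ is the ideal $(x_i-x_{i+1},\,y_i-y_{i+1},\,\theta_i-\theta_{i+1})$. Let $\alpha=x_i-x_{i+1}$. It has degree $q$, so it is killed by all $F_k$ and $d_k$. By Lemma 3.1, multiplication by $\alpha$ is a map $H(\gamma)\to H(\sigma_i^2\gamma)$ commuting with all these operators. It preserves weight, because the genus increases by one.

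It remains to prove injectivity. Up to a scalar, $\alpha$ reduces to the chain map from $R$ to the leftmost term of $T_i^2\simeq[B_i\to B_i\to R]$. Its cone is $[R\to B_i\to B_i\to R]$. Up to even homological shifts, we get an exact triangle
$$\mathbf K_1\otimes T_\gamma\xrightarrow{\ \alpha\ }\mathbf K_1\otimes T_i^2\otimes T_\gamma\longrightarrow\mathbf K_2\otimes T_\gamma .$$
After applying $\mathrm{HH}$, the three terms have the homology of $\mathbf C(0v,0w)$, $\mathbf C(v0,w0)$ and $\mathbf C(1v,1w)$. All of these are even, so the connecting maps vanish.

Thus $\alpha$ is injective on $\mathrm{HHH}(\gamma)/(x)$. It is a $\Theta$-linear map between free $\Lambda[\Theta]$-modules. Restricting to the multiples of $\Theta$ shows that it is injective on $H(\gamma)$. ∎

**Lemma 6.4.** *Every knot pair can be reached by moves from $\tau_{M,N}$, with $M,N$ coprime and both arbitrarily large.*

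*Proof.* *Torus pairs.* Let $m,n$ be coprime, and choose large $M,N$ with $nM-mN=\pm1$. Either sign is possible. We show that $\tau_{M,N}$ leads to $\tau_{m,n}$.

Keep the word lengths fixed by writing $\bullet$ for a deleted letter. At each time $s=1,2,\dots$, read the last letters of the two words and move them to the front, using the rules
$$(0,0)\mapsto(0,0),\quad(0,1)\mapsto(\bullet,1),\quad(1,0)\mapsto(1,\bullet),\quad(\bullet,\bullet)\mapsto(\bullet,\bullet).$$
After erasing bullets, these are the moves (a), (b), (c) and the identity.

By induction on $s<MN$, the first word shows $1$ exactly when $M\mid s$, and the second exactly when $N\mid s$. Each shows $\bullet$ exactly when $s=iM+jN$ with $i,j\ge1$. These three conditions are mutually exclusive for $s<MN$, so only the four listed cases occur.

The times $(N-n)M$ and $(M-m)N$ are consecutive. Just after the later one, both words begin with $1$ once bullets are erased. They contain $M-m$ and $N-n$ bullets respectively. So we have reached $\tau_{m,n}$. The last move is (b) for one choice of sign and (c) for the other.

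*General pairs.* Let $\mathcal T$ be the set of pairs reachable in zero or more moves from some $\tau_{M,N}$ with $M,N$ coprime. We claim that $\mathcal T$ contains all predecessors of its members.

A pair has exactly one predecessor unless both words begin with $1$. If a pair with one predecessor lies in $\mathcal T$, it is not a starting point, so its predecessor lies in $\mathcal T$. If both words of a pair in $\mathcal T$ begin with $1$, the pair is $\tau_{m,n}$ with $m,n$ coprime. It has two predecessors, through (b) and (c), and both lie in $\mathcal T$ by the first part. This proves the claim.

Now apply moves to any knot pair. The process stops, since (a) moves the ones to the right and (b), (c) shorten a word. At the end both words end in $1$, so the last strand is a component by itself. The pair must therefore be $(1,1)=\tau_{1,1}\in\mathcal T$. By the claim, every knot pair lies in $\mathcal T$. The first part then lets us take $M,N$ arbitrarily large. ∎

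*Proof of Theorem C.* Let $p$ be a knot pair, and let $D$ bound the weights in $H=H(\beta(p))$. By Lemma 6.4, $p$ is reached from some $\tau_{M,N}$ with $M,N>2D+1$. Combining Lemmas 6.1–6.3 and (H2), we obtain two injections, both preserving weight and $a$-degree:
$$H\to\mathbb S\ \text{ carrying } d_k\text{ to }\partial_{\eta_k},\qquad H^0\to\mathbb S^0\ \text{ carrying } F_k\text{ to }\partial_{u_k}.$$

Let $f\in H$ be killed by all $F_k$ and $d_k$. The first injection shows that $f\in H^0$. The second shows that $f$ has weight zero, and that the weight zero part of $H^0$ has dimension at most one. Hence $f\in\mathbb C\omega$.

The operators supercommute and are nilpotent. So every nonzero submodule of $H$ contains a nonzero vector killed by all of them, and therefore contains $\omega$. By (2), $\ker\rho$ is a submodule. Since $\rho(\omega)=1$, it is zero. ∎
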